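\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\begin{document}
\title{\bf Non-universal Shear Viscosity to Entropy Density for an Isotropic Black Brane in $5$-dimensional Einstein-Yang-Mills Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the shear viscosity of the magnetic $SU(2)$ black brane $A^a=w(r)\,dx^a$ in $5$-dimensional Einstein-Yang-Mills gravity. The brane is isotropic and translation invariant, and the action has two derivatives, but the ratio $\eta/s$ is not universal. The Green-Kubo formula and the momentum diffusion pole both give $\eta/s=\frac{1}{4\pi}(1+\alpha w_h^2/r_h^2)$ exactly, where $\alpha$ measures the backreaction and $h$ denotes the horizon. We prove that these branes exist at all temperatures and that $1<4\pi\eta/s<\sqrt{1+4\alpha}$. At low temperature $4\pi\eta/s$ tends to a number between $z$ and $z+1/z$, where $z$ is the exponent of the Lifshitz vacuum of the theory. Every value above $\frac{1}{4\pi}$ occurs.
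\end{abstract}

\section{Introduction}\label{intro}

The AdS/CFT correspondence \cite{Maldacena} turns the transport coefficients of a strongly coupled fluid into properties of a black brane. The best studied coefficient is the shear viscosity $\eta$. Consider an isotropic fluid with conserved momentum density $\Theta^t{}_i$ and momentum flux $\Theta_{ij}$. A slow transverse flow with velocity $V_i$ obeys
\begin{align}
&\partial_t\Theta^t{}_i+\partial_j\Theta_{ij}=0,\\
&\Theta^t{}_i=\chi V_i,\qquad \Theta_{ij}=-\eta\,(\partial_iV_j+\partial_jV_i),
\end{align}
where $\chi$ is the momentum susceptibility. There are thus two ways to find $\eta$. One is the diffusion pole,
\begin{equation}\label{pole}
\omega=-iDk^2,\qquad \eta=\chi D .
\end{equation}
The other is the Green-Kubo formula for the retarded correlator of the symmetrized flux,
\begin{equation}\label{kubo}
\eta=-\lim_{\omega\to0}\frac1\omega\,\Im\, G_{\Theta_{(12)}\Theta_{(12)}}(\omega,\vec 0).
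\end{equation}

For a large class of two-derivative gravity duals one finds $\eta/s=1/4\pi$, with $s$ the entropy density \cite{PSS,KSS1,BL,KSS2,BBN,IL}. Higher derivative terms change this value \cite{Brigante}. Within classical two-derivative gravity, the known exceptions are of two kinds. The first kind is anisotropic \cite{EKZ,BO,RS}, as in the $p$-wave superfluid of Einstein-Yang-Mills (EYM) theory. In the second kind the graviton is massive, because translations are broken or Abelian magnetic fluxes are present \cite{HRS,ABP,BP,LLP}. There the quantity computed from the $T_{12}$ correlator is in general not a hydrodynamic viscosity \cite{HRS,BP}.

Sadeghi and Parvizi \cite{SP} studied $\eta/s$ for a magnetic solution of $5$-dimensional EYM gravity. They approximated a patch of a spherical horizon by a plane and treated the shear graviton as a massless scalar. The Kubo method then gave $1/4\pi$, while the membrane integral formula of \cite{KSS1} gave this value only for a large horizon. Later work on such branes found deviations after adding a graviton mass or non-minimal couplings, see e.g.\ \cite{Sad1,Sad2}.

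Here we keep the minimal EYM action, use an exactly planar solution, and retain the Yang-Mills fluctuations. Isotropic magnetic branes obeying the same radial equations were constructed numerically in \cite{BMRT}, where their transport properties were left as an open problem. We show that
\begin{equation}\label{main}
\frac{\eta}{s}=\frac{1}{4\pi}\left(1+\alpha\,\frac{w_h^2}{r_h^2}\right).
\end{equation}
To our knowledge this is the first isotropic and translation invariant brane in classical two-derivative gravity whose hydrodynamic $\eta/s$ is shown to differ from $1/4\pi$.

In Section \ref{sec2} we prove that the branes exist and bound $w_h/r_h$. We derive (\ref{main}) from the Green-Kubo formula in Section \ref{sec3}, and from the diffusion pole in Section \ref{sec4}. The latter section also explains why the membrane integral formula fails in a magnetic Yang-Mills background.

\section{Isotropic Black Brane in 5-d Einstein-Yang-Mills Gravity}\label{sec2}

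We set the AdS radius to one and take the $SU(2)$ action
\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int d^5x\sqrt{-g}\left(R+12-\frac{\alpha}{2}F^a_{\mu\nu}F^{a\mu\nu}\right),
\end{equation}
with $F^a=dA^a+\frac12\epsilon^{abc}A^b\wedge A^c$ and $\alpha>0$. The ansatz is \cite{FL}
\begin{equation}\label{ansatz}
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\vec x^{\,2},\qquad A^a=w(r)\,dx^a .
\end{equation}
All fields are independent of $\vec x$. They are invariant under a spatial rotation combined with the same global $SU(2)$ rotation. Writing $K=\sigma rN$, the field equations are
\begin{equation}\label{eom}
(r^2N)'=4r^3-\alpha rNw'^2-\frac{\alpha w^4}{r},\qquad
\frac{\sigma'}{\sigma}=\frac{\alpha w'^2}{r},\qquad
(Kw')'=\frac{2\sigma w^3}{r}.
\end{equation}

By a brane we mean a solution with a regular non-degenerate horizon at $r=r_h$, such that $N/r^2\to1$, $\sigma\to1$ and $w\to w_0$ as $r\to\infty$. The case $w_h=0$ is AdS-Schwarzschild, and the sign of $w$ is changed by parity, so we take $w_h>0$. With $y_h=w_h/r_h$, the temperature and entropy density are
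\begin{equation}\label{Ts}
T=\frac{\sigma_hr_h}{4\pi}\,(4-\alpha y_h^4),\qquad s=\frac{r_h^3}{4G}.
\end{equation}

The last equation in (\ref{eom}) gives $w'>0$. Differentiation and use of (\ref{eom}) also verify the first integral
\begin{equation}\label{first}
\frac{r^5}{\sigma}\left(\frac{\sigma^2N}{r^2}\right)'=4\pi Tr_h^3+2\alpha Kww' .
\end{equation}
Hence $\sigma^2N$ is increasing. Since $r^2Nw'^2=(Kw')^2/(\sigma^2N)$, we have
\[
\left(w^4-r^2Nw'^2\right)'=r^2Nw'^2\,\frac{(\sigma^2N)'}{\sigma^2N}\ \ge0 .
\]
The quantity in brackets is positive at the horizon, and therefore
\begin{equation}\label{EB}
r^2Nw'^2<w^4
\end{equation}
everywhere outside it. This says that the tangential magnetic field dominates the radial one, and it will be used twice below.

We now determine which values of $y_h$ occur. Introduce
\[
\tau=\ln\frac{r}{r_h},\qquad y=\frac wr,\qquad n=\frac{N}{r^2},\qquad p=\frac{rw'}{w},
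\]
and let a dot denote $d/d\tau$. Then $\dot\sigma/\sigma=\alpha p^2y^2$, and
\begin{align}
\dot y&=(p-1)\,y,\nonumber\\
\dot n&=4-\alpha y^4-4n-\alpha np^2y^2,\label{sys}\\
n\dot p&=2y^2-(4-\alpha y^4)\,p+np\,(2-p).\nonumber
\end{align}
At the horizon $n=0$ and $p_h=2y_h^2/(4-\alpha y_h^4)$. For $\alpha y_h^4<4$, the usual analysis of such a singular point \cite{BFM} gives a unique regular local solution, analytic in $\tau$ and $y_h$. Along it $p>0$ and $n<1$, and (\ref{EB}) reads $np^2<y^2$.

Put $\Delta(y)=4-2y^2-\alpha y^4$, so that $p_h<1$ exactly when $\Delta(y_h)>0$, and
\begin{equation}\label{p1}
n\dot p=n-\Delta(y)\qquad\text{at } p=1 .
\end{equation}
Two special values $c<y_m$ are defined by
\begin{equation}\label{cdef}
\Delta(y_m)=0,\qquad \Delta(c)\,(3+\alpha c^2)=2c^2 .
\end{equation}
The root $c$ is unique, because
\begin{equation}\label{mono}
\frac{\Delta(y)(3+\alpha y^2)}{y^2}=\frac{12}{y^2}+4\alpha-6-5\alpha y^2-\alpha^2y^4
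\end{equation}
is strictly decreasing. The point $(y,n,p)=(c,\Delta(c),1)$ is the Lifshitz vacuum of \cite{Dev,FL}, with dynamical exponent $z=1+\alpha c^2$. From (\ref{cdef}),
\begin{equation}\label{zalpha}
\alpha=\frac{(z-1)(z^2+3z+4)}{4(z+2)},\qquad 1+\alpha y_m^2=\sqrt{1+4\alpha}.
\end{equation}
The existence proof has five steps.

\medskip\noindent
(a) {\em A solution that exists for all $\tau\ge0$ and has $y\to0$ is a brane.} The inequality $np^2<y^2$ gives $\dot n=4-4n+O(y^4)$. So $n\to1$ and $p=O(y)$, and $y$ decays exponentially. Thus $\int p\,d\tau$ and $\int p^2y^2d\tau$ converge, and $w$ and $\sigma$ have finite limits. A rescaling of $t$ sets $\sigma(\infty)=1$. Equations (\ref{eom}) then give $w'=O(r^{-3}\ln r)$.

\medskip\noindent
(b) {\em Every brane has $y<y_m$ throughout.} Otherwise $p\ge1$ at the first point where $y\ge y_m$. If $p=1$ there, then $\dot p>0$. This follows from (\ref{p1}) when $\tau>0$, and at $\tau=0$ the derivative of the last equation in (\ref{sys}) gives $\dot p=1/2$. So $p>1$ just afterwards. By (\ref{p1}), $p$ cannot return to $1$ while $y\ge y_m$. Hence $y$ keeps increasing and cannot tend to zero.

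\medskip\noindent
(c) {\em A solution cannot break down while $y\le y_m$.} In this range $4-\alpha y^4\ge2y_m^2$. So $p_h\le1$, and $\dot p<0$ at $p=2$, which gives $0<p<2$. Then $\dot n\ge2y_m^2-4(1+\alpha y_m^2)n$, so $n$ stays away from zero once the solution has left the horizon.

\medskip\noindent
(d) {\em Every $y_h\in(0,c]$ gives a brane.} Such a solution immediately enters the open region
\[
{\cal R}=\{\,0<y<c,\ \ 0<p<1,\ \ 0<n<\Delta(y)\,\}.
\]
We show that any solution in $\cal R$ stays there and has $y\to0$. Inside $\cal R$, $y$ decreases. By (\ref{p1}) the solution cannot reach $p=1$ with $n<\Delta$. On the face $n=\Delta$, with $p\le1$ and $y<c$,
\begin{align*}
\dot\Delta-\dot n&=4(y^2+\alpha y^4)(1-p)+3n-2y^2+\alpha np^2y^2\\
&=\left[\Delta\,(3+\alpha y^2)-2y^2\right]+(1-p)\,y^2\left[4+4\alpha y^2-\alpha n(1+p)\right].
\end{align*}
If $3n>2y^2$, the first line is positive. If $3n\le2y^2$, the last bracket is positive, and so is the first bracket by (\ref{mono}). So this face cannot be reached either. By (c) the solution is global, and $y$ decreases to some $y_\infty<c$.

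Suppose $y_\infty>0$. Then $\int(1-p)\,d\tau$ converges, and $\dot p$ is bounded, so $p\to1$. It follows that $n\to n_\infty=(4-\alpha y_\infty^4)/(4+\alpha y_\infty^2)$. The limit of $\dot p$ exists and must vanish, so $n_\infty=\Delta(y_\infty)$. These two relations give $y_\infty=c$, a contradiction. Hence $y\to0$, and (a) applies.

\medskip\noindent
(e) {\em All values of $T/w_0$ occur.} Every brane eventually enters $\cal R$, so the set of $y_h$ that give branes is open. Let $(0,y_*)$ be its first component. By (b) and (d),
\begin{equation}\label{ystar}
c<y_*\le y_m .
\end{equation}
The decay in (a) is locally uniform in $y_h$, so $T/w_0$ is continuous on $(0,y_*)$.

Suppose that $w_0/r_h\le M$ along a sequence $y_h\to y_*$. These solutions satisfy $y\le\min(y_m,Me^{-\tau})$. By continuous dependence and (c), the solution with $y_h=y_*$ is global and obeys the same bound. It is then a brane, which contradicts the definition of $y_*$. So $w_0/r_h\to\infty$ as $y_h\to y_*$. Since $\sigma_h<1$ gives $T<r_h/\pi$, we get $T/w_0\to0$.

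At the other end, $y_h\to0$, the geometry is AdS-Schwarzschild up to $O(y_h^4)$. Thus $r_h=\pi T\,[1+O(y_h^4)]$, and to leading order
\begin{equation}\label{small}
w'=\frac{2w_0^3\,r\ln(r/r_h)}{r^4-r_h^4},\qquad w_0-w_h=\frac{\pi^2}{16}\,\frac{w_0^3}{r_h^2}.
\end{equation}
In particular $T/w_0\to\infty$. This completes the proof.

\medskip
To make contact with \cite{SP}, let $\alpha\to\infty$ with $\alpha w_h^4=2e^2<4r_h^4$ fixed. This is allowed by (d), since $\alpha c^4\to4$. At fixed $r$ one has $p=O(y_h^2)$, so $w$ and $\sigma$ become constant and $N\to r^2-(3m+2e^2\ln r)/r^2$. This is the metric function of \cite{SP} without its horizon curvature term.

\section{Green-Kubo Method}\label{sec3}

The dual theory has a constant source $A^a_i=w_0\delta^a_i$ for the $SU(2)$ current $J^{a\mu}$. Its Ward identities are $\partial_\mu T^\mu{}_\nu=F^a_{\nu\mu}J^{a\mu}$ and $D_\mu J^{a\mu}=0$. So $T^t{}_i$ is not conserved. The conserved current of translations is
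\begin{equation}\label{Theta}
\Theta^\mu{}_i=T^\mu{}_i+A^a_iJ^{a\mu},
\end{equation}
since $\partial_\mu\Theta^\mu{}_i=\epsilon^{abc}(A^b_iA^c_\mu J^{a\mu}-A^a_iA^b_\mu J^{c\mu})=0$. By $D_\mu J^{a\mu}=0$, the antisymmetric part of $\Theta_{ij}$ is a total divergence, which the Belinfante improvement removes. The symmetric part enters (\ref{kubo}). Its source is a strain, as in \cite{BGR}, which here acts on both the metric and the gauge field.

At zero momentum there are two spin 2 fields, the graviton and the symmetric traceless part of $\delta A^a_i$. Rotational symmetry decouples them from all other modes, but not from each other. We parametrize them by $\beta(t,r)$ and $b(t,r)$:
\begin{align}
&r^2d\vec x^{\,2}\to r^2\left(e^{2\beta}dx_1^2+e^{-2\beta}dx_2^2+dx_3^2\right),\\
&A^1=e^{\beta}(w+b)\,dx_1,\qquad A^2=e^{-\beta}(w-b)\,dx_2,\qquad A^3=w\,dx_3 .
\end{align}
The boundary values $(\beta,b)=(\beta_0,0)$ couple to $\beta_0(\Theta_{11}-\Theta_{22})$. By isotropy, the correlator of this operator is four times the one in (\ref{kubo}).

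We insert these fields in (\ref{action}). The Ricci scalar changes by $-2(\partial\beta)^2$. The tangential magnetic term is proportional to $(w^2-b^2)^2+2w^2(w^2+b^2)=3w^4+b^4$, so it has no quadratic part. The remaining Yang-Mills terms give
\begin{align}
S_2=\frac{1}{8\pi G}\int d^4x\,dr\,\Big\{&\frac{r}{\sigma N}\left[r^2(\partial_t\beta)^2+\alpha(\partial_tb+w\,\partial_t\beta)^2\right]\nonumber\\
&-K\left[(r^2+\alpha w^2)\beta'^2+2\alpha\beta'(wb)'+\alpha b'^2\right]\Big\}.\label{S2}
\end{align}
Define
\[
\pi_\beta=K\left[(r^2+\alpha w^2)\beta'+\alpha(wb)'\right],\qquad \pi_b=\alpha K\,(b'+w\beta').
\]
For time dependence $e^{-i\omega t}$, the mode equations are
\begin{align}
\pi_\beta'&=-\frac{\omega^2r}{\sigma N}\left[r^2\beta+\alpha w\,(b+w\beta)\right],\nonumber\\
\pi_b'&=\alpha Kw'\beta'-\frac{\alpha\,\omega^2r}{\sigma N}\,(b+w\beta).\label{modes}
\end{align}

To take $\omega\to0$ we need the static problem to have a unique solution. Let $Q$ be the radial integral of $K[\dots]$ in the second line of (\ref{S2}), and put $u=wb$. The equation for $w$ gives the identity
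\[
Kb'^2=\frac{Ku'^2}{w^2}+\frac{2\sigma u^2}{rw^4}\left(w^4-r^2Nw'^2\right)-\left(\frac{Kw'u^2}{w^3}\right)' .
\]
For regular fields with no sources, $\beta=O(r^{-4})$ and $b=O(r^{-2})$, so the last term integrates to zero. Completing the square in $\beta'$, we find
\begin{align}
Q=\int_{r_h}^\infty dr\,\Big\{&K(r^2+\alpha w^2)\Big(\beta'+\frac{\alpha u'}{r^2+\alpha w^2}\Big)^2+\frac{\alpha Kr^2u'^2}{w^2(r^2+\alpha w^2)}\nonumber\\
&+\frac{2\alpha\sigma u^2}{rw^4}\left(w^4-r^2Nw'^2\right)\Big\}.\label{Q}
\end{align}
By (\ref{EB}), $Q>0$ unless $\beta=b=0$. A regular static solution with no sources has $Q=0$ after integration by parts, so it vanishes. Thus the boundary values determine the regular static solution uniquely. The kinetic term in (\ref{S2}) is also positive, so this sector has no exponentially growing mode.

For real $\omega$, Eqs.~(\ref{modes}) imply that the flux ${\cal F}=\Im(\beta^*\pi_\beta+b^*\pi_b)$ is independent of $r$. On ingoing solutions $\sigma N\partial_r\to-i\omega$ at the horizon, so
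\begin{equation}\label{flux}
{\cal F}=-\omega\left(r_h^3|\beta_h|^2+\alpha r_h|b_h+w_h\beta_h|^2\right).
\end{equation}
The real-time prescription \cite{SS,Kam}, applied to (\ref{S2}) with a unit source, gives $\Im\, G={\cal F}/4\pi G$. The counterterms are real and do not contribute. The ingoing solutions form a two-dimensional space that depends analytically on $\omega$ near zero. The map to their boundary values is invertible at $\omega=0$ by (\ref{Q}). Hence the ingoing solution with given sources tends to the regular static solution as $\omega\to0$.

For the source $(\beta,b)=(1,0)$, the static solution of (\ref{modes}) is simply $\beta=1$, $b=0$. It is a constant rescaling of $x_1$ and $x_2$. Including the factor of four, Eqs.~(\ref{kubo}) and (\ref{flux}) give
\begin{equation}\label{eta}
\eta=\frac{r_h^3+\alpha r_hw_h^2}{16\pi G},\qquad
\frac{\eta}{s}=\frac{1}{4\pi}\left(1+\alpha\,\frac{w_h^2}{r_h^2}\right),
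\end{equation}
which is (\ref{main}).

Section \ref{sec2} now gives the range of this ratio. By (b) and (\ref{zalpha}), every brane satisfies
\begin{equation}\label{bounds}
1<\frac{4\pi\eta}{s}<\sqrt{1+4\alpha}.
\end{equation}
By (d), every value in $(1,z]$ is attained. As $T/w_0\to0$ on the branch (e), $y_h\to y_*$, and (\ref{ystar}) gives
\begin{equation}\label{lowT}
z<\lim_{T/w_0\to0}\frac{4\pi\eta}{s}\le\sqrt{1+4\alpha}=\sqrt{z^2+2-\frac{6}{z+2}}<z+\frac1z .
\end{equation}
For example, $\alpha=4$ has $z=4$, and the limit lies between $4$ and $\sqrt{17}$. Since $z\to\infty$ as $\alpha\to\infty$, every value of $\eta/s$ above $1/4\pi$ occurs.

At high temperature, (\ref{small}) gives
\begin{equation}\label{highT}
\frac{4\pi\eta}{s}=1+\frac{\alpha w_0^2}{\pi^2T^2}\left[1-\frac{w_0^2}{8T^2}+O\Big(\frac{w_0^4}{T^4}\Big)\right].
\end{equation}
The leading correction has a simple check. We have $\Theta_{(12)}=T_{12}+\frac12w_0(J^1_2+J^2_1)$, and the undeformed plasma has color conductivity $\sigma_c=\alpha r_h/8\pi G$. The current-current term in (\ref{kubo}) therefore adds $\frac12\sigma_cw_0^2$ to $\eta$, in agreement with (\ref{highT}).

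For comparison, let $\eta_T$ be the coefficient obtained from the $T_{12}$ correlator, which is the one considered in \cite{SP}. It corresponds to a fixed boundary gauge field, that is $(\beta,b)=(1,-w_0)$. Regularity gives $\pi_\beta=0$ in the static limit. At high temperature this yields $b=-w_0+O(w_0^5)$ and $\beta'=\alpha w_0w'/r^2+O(w_0^6)$. Using (\ref{small}), we get $\beta_h=1-\frac{\pi^2}{48}\alpha w_0^4/r_h^4+O(w_0^6)$ and $b_h+w_h\beta_h=O(w_0^3)$. So
\begin{equation}\label{etaT}
\frac{4\pi\eta_T}{s}=1-\frac{\pi^2\alpha}{24}\left(\frac{w_0}{\pi T}\right)^4+O\Big(\frac{w_0^6}{T^6}\Big).
\end{equation}
This lies below the bound of \cite{KSS2}, as in the massive graviton models \cite{HRS,LLP}. The next section confirms that momentum diffusion is governed by $\eta$ and not by $\eta_T$.

\section{Membrane Paradigm Method}\label{sec4}

We now find the pole (\ref{pole}) directly from the bulk equations. As in \cite{KSS1}, we regard the shear graviton as a Kaluza-Klein gauge field. The dispersion relation will come from constraints on the horizon, in the spirit of \cite{Damour,EFO}; see \cite{DKP} for a related derivation of horizon formulas.

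Use the ingoing time $v=t+\int dr/\sigma N$, and let the perturbation be proportional to $e^{-i\omega v+ikx_3}$. With $I,J=1,2$, the helicity one sector is
\begin{align}
ds^2&=-\sigma^2Ndv^2+2\sigma\,dv\,dr+r^2dx_3^2+r^2e^Ie^I,\qquad e^I=dx^I+B^I,\nonumber\\
A^I&=w\,e^I+C^I,\qquad A^3=w\,dx_3+\psi^Ie^I .
\end{align}
Here $B^I$ and $C^I$ are one-forms on the space $(v,r,x_3)$, whose indices we call $m,n$. We choose $B_r=C_r=0$ and write $B_v=-V$, $C_v=\phi$. We suppress the index $I$ and let $\epsilon$ be the matrix $\epsilon^{IJ}$, so that $\epsilon^2=-1$. The two helicities are $\epsilon=\pm i$.

Put $H=dB$, and let $f_{mn}$ be the components of $F^I$ along $(v,r,x_3)$ in the frame above. To first order,
\begin{align}
f_{rv}&=\phi'-wV',\nonumber\\
f_{3v}&=(\partial_3-w\epsilon)\phi-w\,\partial_3V-\partial_v(C_3+wB_3),\label{fs}\\
F^3_{vI}&=(\partial_v\psi-w\epsilon\phi)^I .\nonumber
\end{align}
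The field $B$ enters the action only through $H$. Its equation is therefore a conservation law,
\begin{equation}\label{KK}
\partial_m\left[\sigma r^3\left(r^2H^{mn}+2\alpha wf^{mn}+2\alpha\psi\bar F^{3\,mn}\right)\right]=0,
\end{equation}
where $\bar F^3=w'dr\wedge dx_3$. The $vr$ component of the bracket is
\begin{equation}\label{P}
{\cal P}=\frac{1}{\sigma}\left[-r^5V'+2\alpha r^3w\,(\phi'-wV')\right].
\end{equation}

The $r$ components of (\ref{KK}) and of the Yang-Mills equation are constraints. If all other equations hold, the gauge identities make these two constraints independent of $r$, so it is enough to impose them at the horizon. There $g^{rr}=0$, $g^{rv}=1/\sigma$ and $\bar F^{3\,mr}=0$. The constraints become
\begin{align}
&\partial_v{\cal P}+\partial_3\left[-r^3(\partial_3V+\partial_vB_3)+2\alpha rwf_{3v}\right]=0,\label{mom}\\
&\partial_v\Big(\frac{r^3f_{rv}}{\sigma}\Big)+r(\partial_3-w\epsilon)f_{3v}-rw\,(w\phi+\epsilon\,\partial_v\psi)=0,\label{gauss}
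\end{align}
with all quantities evaluated at $r=r_h$.

Consider first $\omega=k=0$. Then (\ref{mom}) is empty and (\ref{gauss}) says $\phi_h=0$. A $v$-independent solution is also $t$-independent, and time reversal decouples $V$ and $\phi$ from the other fields. Their equations follow from the quadratic action, which is proportional to
\begin{equation}\label{E}
{\cal E}=\int_{r_h}^\infty dr\left[\frac{r^5V'^2}{\sigma}+\frac{2\alpha r^3(\phi'-wV')^2}{\sigma}+\frac{4\alpha rw^2\phi^2}{\sigma N}\right].
\end{equation}
The equation for $V$ is ${\cal P}'=0$. For a solution with $V=\phi=0$ at infinity, integration by parts gives ${\cal E}=V_h{\cal P}$. At infinity the two terms of (\ref{P}) are $16\pi G$ times $T^t{}_I$ and $w_0J^{It}$. So ${\cal P}/16\pi G$ is the conserved momentum density (\ref{Theta}). Since $V_h$ is the velocity of the horizon, the susceptibility is
\begin{equation}\label{chi}
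{\cal P}=16\pi G\,\chi V_h,\qquad 16\pi G\,\chi=\min{\cal E}>0 .
\end{equation}
The minimum is taken with $V_h=1$, $\phi_h=0$ and $V(\infty)=\phi(\infty)=0$.

Next we show that the mode has a regular expansion at small $\omega$ and $k$. For each helicity, the equations other than the constraints are five second order equations for $V$, $\phi$, $B_3$, $C_3$ and $\psi$. The first two are nonsingular at the horizon. The other three have the exponents $0$ and $i\omega/2\pi T$ there. The solutions smooth on the future horizon therefore form a seven-dimensional space, analytic in $(\omega,k)$ near the origin. Map each solution to its five boundary values together with $V_h$ and $\phi_h$.

This map is invertible at $\omega=k=0$. Indeed, an element of its kernel has $\phi_h=0$, so it satisfies both constraints and is a static solution with no sources. Its spin 2 part vanishes by (\ref{Q}). It has ${\cal E}=V_h{\cal P}=0$, so $V=\phi=0$. What remains is the antisymmetric part of $\delta A^a_i$, which is a color rotation by an angle $\theta(r)$. The Yang-Mills constraint gives $N\theta'=0$, and the boundary condition gives $\theta=0$.

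Hence for small $\omega$ and $k$ there is a unique solution with no sources for each pair $(V_h,\phi_h)$, and it is analytic in $\omega$ and $k$. The quasinormal modes are fixed by (\ref{mom}) and (\ref{gauss}). Inserting (\ref{fs}) in (\ref{gauss}) gives
\[
\left[-2w_h^2+O(k,\omega)\right]\phi_h+w_h^2\,\epsilon\,\partial_3V_h+O(k^2,\omega)V_h=0 .
\]
Therefore, up to terms $O(k^2,\omega)V_h$,
\begin{equation}\label{half}
\phi_h=\tfrac12\,\epsilon\,\partial_3V_h,\qquad f_{3v}\big|_{r_h}=-\tfrac12\,w_h\,\partial_3V_h .
\end{equation}
So the color potential on the horizon equals the local angular velocity of the flow, and the color electric field is proportional to the shear. Substituting (\ref{chi}) and (\ref{half}) in (\ref{mom}), we obtain
\begin{equation}
-16\pi iG\,\chi\,\omega+\left(r_h^3+\alpha r_hw_h^2\right)k^2+O(k^3,\omega k,\omega^2)=0 .
\end{equation}
As $\chi>0$, the implicit function theorem gives exactly one root near the origin for each helicity. It is $\omega=-iDk^2+O(k^3)$, with
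\begin{equation}\label{D}
\eta=\chi D=\frac{r_h^3+\alpha r_hw_h^2}{16\pi G}.
\end{equation}
This agrees with the Green-Kubo result (\ref{eta}) for every $\alpha$ and every temperature.

Finally we compare with the integral formula of \cite{KSS1}, which was used in \cite{SP}. On the metric (\ref{ansatz}) it reads
\begin{equation}\label{D0}
D_0=r_h^3\int_{r_h}^\infty\frac{\sigma\,dr}{r^5},
\end{equation}
and it is converted to a viscosity by setting $\eta/s=TD_0$. Equation (\ref{D0}) is what (\ref{D}) becomes if the Yang-Mills terms are dropped from both $\eta$ and $\cal E$. The conversion further assumes $\chi=Ts$.

That assumption fails here. Dropping the positive terms in (\ref{E}) gives $16\pi G\chi\ge r_h^3/D_0$. Multiplying (\ref{first}) by $\sigma/r^5$ and integrating from the horizon to infinity gives $1>4\pi TD_0$. Together with (\ref{eta}), these show that on every brane
\begin{equation}\label{order}
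\chi>Ts,\qquad TD_0<\frac{1}{4\pi}<\frac{\eta}{s}.
\end{equation}
In the limit described at the end of Section \ref{sec2}, $4\pi TD_0\to1-e^2/2r_h^4$. This is the charge-dependent discrepancy found in \cite{SP}, and it survives for an exactly planar horizon.

\section{Conclusion}

Isotropy, translation invariance and a two-derivative gravity dual do not imply $\eta/s=1/4\pi$. For the magnetic branes of minimal EYM gravity, the Green-Kubo formula and the diffusion pole give the same exact result (\ref{main}). On the branch constructed here, the ratio tends to $1/4\pi$ at high temperature. Its low temperature limit lies between $z/4\pi$ and $(z+1/z)/4\pi$.

There is no conflict with the proofs of universality \cite{KSS2,BBN,IL}. They rely on the shear graviton decoupling from the matter fields. Once color is locked to rotations, the gauge field contains a second spin 2 mode, and this is compatible with full isotropy. A shear flow then produces the color electric field (\ref{half}) on the horizon, and the resulting Ohmic loss is the second term of (\ref{main}).

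That term is positive, so the hydrodynamic viscosity obeys the bound of \cite{KSS2} strictly. The values below $1/4\pi$ in (\ref{etaT}) and (\ref{order}) are not viscosities. The first comes from an operator that is not the flux of the conserved momentum. The second omits the gauge field fluctuations and assumes $\chi=Ts$.

We have treated planar horizons only, and not the spherical solution from which \cite{SP} starts. We proved linear stability against homogeneous spin 2 perturbations and for the long wavelength shear mode, but not in the other channels or at general momentum. The formula (\ref{main}) and the bounds (\ref{bounds}) hold for every brane of the form (\ref{ansatz}). We have not shown that there is only one such brane for each $T/w_0$.

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, ``The large N limit of superconformal field theories and supergravity,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998) [hep-th/9711200].

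\bibitem{PSS} G.~Policastro, D.~T.~Son and A.~O.~Starinets, ``The shear viscosity of strongly coupled N=4 supersymmetric Yang-Mills plasma,'' Phys.\ Rev.\ Lett.\ {\bf 87}, 081601 (2001) [hep-th/0104066].

\bibitem{KSS1} P.~Kovtun, D.~T.~Son and A.~O.~Starinets, ``Holography and hydrodynamics: Diffusion on stretched horizons,'' JHEP {\bf 0310}, 064 (2003) [hep-th/0309213].

\bibitem{BL} A.~Buchel and J.~T.~Liu, ``Universality of the shear viscosity in supergravity,'' Phys.\ Rev.\ Lett.\ {\bf 93}, 090602 (2004) [hep-th/0311175].

\bibitem{KSS2} P.~Kovtun, D.~T.~Son and A.~O.~Starinets, ``Viscosity in strongly interacting quantum field theories from black hole physics,'' Phys.\ Rev.\ Lett.\ {\bf 94}, 111601 (2005) [hep-th/0405231].

\bibitem{BBN} P.~Benincasa, A.~Buchel and R.~Naryshkin, ``The shear viscosity of gauge theory plasma with chemical potentials,'' Phys.\ Lett.\ B {\bf 645}, 309 (2007) [hep-th/0610145].

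\bibitem{IL} N.~Iqbal and H.~Liu, ``Universality of the hydrodynamic limit in AdS/CFT and the membrane paradigm,'' Phys.\ Rev.\ D {\bf 79}, 025023 (2009) [arXiv:0809.3808].

\bibitem{Brigante} M.~Brigante, H.~Liu, R.~C.~Myers, S.~Shenker and S.~Yaida, ``Viscosity bound violation in higher derivative gravity,'' Phys.\ Rev.\ D {\bf 77}, 126006 (2008) [arXiv:0712.0805].

\bibitem{EKZ} J.~Erdmenger, P.~Kerner and H.~Zeller, ``Non-universal shear viscosity from Einstein gravity,'' Phys.\ Lett.\ B {\bf 699}, 301 (2011) [arXiv:1011.5912].

\bibitem{BO} P.~Basu and J.-H.~Oh, ``Analytic approaches to anisotropic holographic superfluids,'' arXiv:1109.4592.

\bibitem{RS} A.~Rebhan and D.~Steineder, ``Violation of the holographic viscosity bound in a strongly coupled anisotropic plasma,'' Phys.\ Rev.\ Lett.\ {\bf 108}, 021601 (2012) [arXiv:1110.6825].

\bibitem{HRS} S.~A.~Hartnoll, D.~M.~Ramirez and J.~E.~Santos, ``Entropy production, viscosity bounds and bumpy black holes,'' JHEP {\bf 1603}, 170 (2016) [arXiv:1601.02757].

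\bibitem{ABP} L.~Alberte, M.~Baggioli and O.~Pujolas, ``Viscosity bound violation in holographic solids and the viscoelastic response,'' JHEP {\bf 1607}, 074 (2016) [arXiv:1601.03384].

\bibitem{BP} P.~Burikham and N.~Poovuttikul, ``Shear viscosity in holography and effective theory of transport without translational symmetry,'' Phys.\ Rev.\ D {\bf 94}, 106001 (2016).

\bibitem{LLP} H.-S.~Liu, H.~L\"u and C.~N.~Pope, ``Magnetically-charged black branes and viscosity/entropy ratios,'' arXiv:1602.07712.

\bibitem{SP} M.~Sadeghi and S.~Parvizi, ``Shear viscosity to entropy density for a black brane in 5-dimensional Einstein-Yang-Mills gravity,'' arXiv:1411.2358.

\bibitem{Sad1} M.~Sadeghi, ``Einstein-Yang-Mills AdS black brane solution in massive gravity and viscosity bound,'' arXiv:1810.09242.

\bibitem{Sad2} M.~Sadeghi, ``Hydrodynamics of nonminimal $F^{(a)\alpha\beta}F^{(a)\gamma\lambda}R_{\alpha\gamma}R_{\beta\lambda}$ AdS black brane,'' arXiv:2606.14115.

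\bibitem{BMRT} Y.~Brihaye, R.~Manvelyan, E.~Radu and D.~H.~Tchrakian, ``Charged isotropic non-Abelian dyonic black branes,'' arXiv:1502.06720.

\bibitem{FL} Z.-Y.~Fan and H.~L\"u, ``Charged black holes in colored Lifshitz spacetimes,'' arXiv:1501.01727.

\bibitem{BFM} P.~Breitenlohner, P.~Forg\'acs and D.~Maison, ``Static spherically symmetric solutions of the Einstein-Yang-Mills equations,'' Commun.\ Math.\ Phys.\ {\bf 163}, 141 (1994).

\bibitem{Dev} D.~O.~Devecioglu, ``Lifshitz black holes in Einstein-Yang-Mills theory,'' Phys.\ Rev.\ D {\bf 89}, 124020 (2014) [arXiv:1401.2133].

\bibitem{BGR} B.~Bradlyn, M.~Goldstein and N.~Read, ``Kubo formulas for viscosity: Hall viscosity, Ward identities, and the relation with conductivity,'' Phys.\ Rev.\ B {\bf 86}, 245309 (2012) [arXiv:1207.7021].

\bibitem{SS} D.~T.~Son and A.~O.~Starinets, ``Minkowski-space correlators in AdS/CFT correspondence: Recipe and applications,'' JHEP {\bf 0209}, 042 (2002) [hep-th/0205051].

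\bibitem{Kam} M.~Kaminski, K.~Landsteiner, J.~Mas, J.~P.~Shock and J.~Tarrio, ``Holographic operator mixing and quasinormal modes on the brane,'' JHEP {\bf 1002}, 021 (2010) [arXiv:0911.3610].

\bibitem{Damour} T.~Damour, ``Surface effects in black hole physics,'' in {\em Proceedings of the Second Marcel Grossmann Meeting on General Relativity}, North-Holland (1982).

\bibitem{EFO} C.~Eling, I.~Fouxon and Y.~Oz, ``The incompressible Navier-Stokes equations from black hole membrane dynamics,'' Phys.\ Lett.\ B {\bf 680}, 496 (2009) [arXiv:0905.3638].

\bibitem{DKP} A.~Donos, P.~Kailidis and C.~Pantelidou, ``Holographic dissipation from the symplectic current,'' arXiv:2208.05911.

\end{thebibliography}
\end{document}
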